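\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\CO}{CO}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathit{id}}
\newcommand{\vs}{\vspace{0.3cm}}

\begin{document}

\title{The possible numbers of circular orders on a group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

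\begin{abstract}
We compute the exact number of circular orders on every group that has only finitely many, answering a question of Clay, Mann and Rivas. The positive integers that occur are those of the form $\phi(m)$ or $s2^s\phi(m)$, where $\phi$ is Euler's function. We then show that a group $G$ with infinitely many circular orders has at least $\max(|G|,2^{\aleph_0})$ of them, and that every infinite cardinal $\kappa$ with $\kappa^{\aleph_0}=\kappa$ is the number of circular orders on some group. In particular this number need not be a power of $2$. Under the generalized continuum hypothesis no other infinite cardinal occurs, while in ZFC it is undecidable whether $\aleph_\omega$ does. The results on infinite cardinals also hold for left orders.
\end{abstract}

\section{Introduction}

For a group $G$, let $\LO(G)$ and $\CO(G)$ be the sets of total orders and of circular orders on $G$ that are invariant under left multiplication. These are the algebraic counterparts of faithful actions on the line and on the circle. This paper is about the cardinalities that the two sets can have.

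The groups with a finite, nonzero number of left orders were described by Tararin \cite{tararin}. A \emph{Tararin group} of rank $r$ has a series $T=T_0\rhd T_1\rhd\dots\rhd T_r=\{\id\}$ with rank one Abelian quotients, and has exactly $2^r$ left orders. In all other cases $\LO(G)$ is empty or uncountable. This is due to Zenkov \cite{zenkov} for locally indicable groups and to Linnell \cite{linnell} in general; see also \cite{NRC}. By contrast, a group can have exactly $\aleph_0$ bi-invariant orders \cite{buttsworth}, and a field can have any number of orderings \cite{ershov}. For circular orders, Clay, Mann and Rivas proved the following.

\begin{thm}[{\cite[Theorem A]{CMR}}]\label{thm CMR}
For every group $G$, the set $\CO(G)$ is finite or uncountable. It is finite and nonempty exactly when $G$ is finite cyclic or $G\simeq T\rtimes\Z_n$, with $n$ even, $T$ a nontrivial Tararin group, and the generator of $\Z_n$ inverting $T/T_1$.
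\end{thm}

We make both alternatives of this theorem quantitative. A cyclic group of order $m$ has $\phi(m)$ circular orders, and \cite[Question 1.1]{CMR} asks for the number of circular orders on $T\rtimes\Z_n$ in terms of its algebraic structure. We show that it is governed by a directed graph.

The quotient of $T\rtimes\Z_n$ by its center is a group of affine maps of $\Q^r$, whose linear parts are all the diagonal matrices with entries $\pm1$. Its translations form a direct sum $A_0\oplus\dots\oplus A_{r-1}$ of subgroups of the coordinate axes. Choose an element $g_j$ whose linear part changes the sign of the $j$-th coordinate only. For $i\ne j$, draw an arrow $i\to j$ if the $i$-th component of the translation $g_j^2$ is not in $2A_i$. We need two invariants of the resulting graph on $\{0,\dots,r-1\}$.
\begin{itemize}
\item A vertex $k_0$ is a \emph{start} if the vertices can be listed as $k_0,\dots,k_{r-1}$ so that, for each $t<r-1$, the only arrow from $k_t$ to a later vertex is $k_t\to k_{t+1}$. Let $s$ be the number of starts.
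\item A \emph{tail} is a nonempty set of vertices $v_1,\dots,v_\ell$, with $A_{v_\ell}\neq2A_{v_\ell}$, such that the arrows leaving these vertices are exactly $v_1\rightleftarrows v_2\rightleftarrows\dots\rightleftarrows v_\ell$. There is at most one tail. Let $\ell$ be its size, with $\ell=0$ if there is none.
\end{itemize}

\noindent{\bf Theorem A.}
{\em Let $G=T\rtimes\Z_n$ be as in Theorem \ref{thm CMR}, with $T$ of rank $r$. Then
$$|\CO(G)|=\begin{cases}
\phi(n)\,2^r s&\text{if } n\equiv2 \pmod 4,\\
\phi(n)\,2^{2r}&\text{if } n\equiv4\pmod 8\text{ and }\ell\in\{1,r\},\text{ or if } 8\mid n\text{ and }\ell\ge1,\\
\phi(n)\,2^{2r-1}&\text{otherwise.}
\end{cases}$$
A positive integer is the number of circular orders on some group if and only if it equals $\phi(m)$ or $s2^s\phi(m)$ for some integers $s,m\geq1$.}
\vs

In the infinite case we obtain the following bounds. Recall that an infinite cardinal $\kappa$ is a \emph{strong limit} if $2^\mu<\kappa$ for all $\mu<\kappa$.

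\vs
\noindent{\bf Theorem B.}
{\em Let $G$ be a group, and let $\kappa$ be either $|\CO(G)|$ or $|\LO(G)|$. If $\kappa$ is infinite, then
$$\max(|G|,2^{\aleph_0})\le\kappa\le2^{|G|},$$
and $\kappa$ is not a strong limit cardinal of countable cofinality.}
\vs

The upper bound is attained by free Abelian groups of infinite rank. In view of Tararin's theorem, one might expect an infinite $\kappa$ always to equal $2^{|G|}$, or at least to be a power of $2$. Neither is true. By a \emph{cut} of a totally ordered set we mean an initial segment.

\vs
\noindent{\bf Theorem C.}
{\em Let $L$ be an infinite totally ordered set with exactly $\kappa$ cuts, and assume $|L|^{\aleph_0}\le\kappa$. Then there is a group $H$ of cardinality $|L|$ such that
$$|\LO(H)|=|\CO(H\times\Q/\Z)|=\kappa.$$
In particular, for each infinite cardinal $\kappa=\kappa^{\aleph_0}$ there are groups of cardinality $\kappa$ with exactly $\kappa$ left orders, and with exactly $\kappa$ circular orders.}
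\vs

So the lower bound in Theorem B is sharp, and the cardinal $\beth_{\omega_1}$, which is not a power of $2$, occurs. Under the generalized continuum hypothesis (GCH), the three theorems give a complete list: the possible values of $|\CO(G)|$ are $0$, the integers in Theorem A, and the infinite cardinals of uncountable cofinality. Some set-theoretic hypothesis is necessary here, because the existence of a group with exactly $\aleph_\omega$ circular orders is independent of ZFC (Corollary \ref{coro sets}). We do not determine the list in an arbitrary model of ZFC; see Question \ref{quest}.

The proof of Theorem A builds on the algebraic analysis of $T\rtimes\Z_n$ in \cite[\S4]{CMR}. Directed graphs encode a related family of crystallographic groups in \cite{CMO}, and graphs that have a start are known in the theory of zero forcing as Hessenberg paths \cite{hogben}. Theorem B follows Linnell in using a minimal set for the conjugation action. For Theorem C we repeatedly amalgamate actions on circularly ordered sets, in the spirit of Kova\v cevi\'c \cite{kovacevic} and Carnevale \cite{carnevale}. We arrange that point stabilizers stay countable while every element becomes a product of at most three involutions.

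\paragraph{Outline.}
Section \ref{sec prelim} fixes notation and recalls the relation between circular and left orders. Theorems A, B and C are proved in Sections \ref{sec finite}, \ref{sec bounds} and \ref{sec construction}, respectively. The set-theoretic consequences are in Section \ref{sec sets}.

\section{Preliminaries}\label{sec prelim}

\subsection{Left orders}

The space $\LO(G)$ is compact Hausdorff in the topology of pointwise convergence, and $G$ acts on it by conjugation. The convex subgroups of a left-ordered group form a chain. A \emph{jump} is a pair $C\subsetneq D$ of convex subgroups with no convex subgroup in between. Each $g\ne\id$ lies in $D\setminus C$ for exactly one jump, and the sign of $g$ depends only on $CgC$. Hence one gets a new left order by reversing the signs in $D\setminus C$ for all jumps in any chosen set. See \cite{GOD} for these facts.

\begin{thm}[Tararin \cite{tararin}; see {\cite[Theorem 5.2.1]{KM}}]\label{thm tararin}
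A left-orderable group $T$ has finitely many left orders if and only if it has a normal series $T=T_0\rhd\dots\rhd T_r=\{\id\}$, with torsion-free Abelian quotients of rank one, such that for $0<i<r$ some element of $T_{i-1}$ acts on $T_i/T_{i+1}$ by a negative rational number. In that case the $T_i$ are characteristic, and the left orders on $T$ are the $2^r$ lexicographic ones.
\end{thm}

\subsection{Circular orders and their lifts}

A \emph{circular order} on a set $X$ is a cocycle $c:X^3\to\{0,\pm1\}$ that vanishes exactly on the triples with a repeated entry. On a group we require $c$ to be left-invariant. The space $\CO(G)$ is again compact Hausdorff, and both $\LO(G)$ and $\CO(G)$ are metrizable when $G$ is countable.

Let $E$ be a left-ordered group and let $\zeta>\id$ be central and \emph{cofinal}, meaning that each element lies between two powers of $\zeta$. Choosing representatives in $[\id,\zeta)$ gives a circular order $c$ on $G=E/\langle\zeta\rangle$. Every circular order arises in this way, from a triple $(E,<,\zeta)$ that is unique up to isomorphism; see \cite{zheleva} and \cite[\S2]{CMR}. We call this triple the \emph{lift} of $c$, and write $\bar g$ for the image in $G$ of $g\in E$.

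Define $\lfloor g\rfloor\in\Z$ by $\zeta^{\lfloor g\rfloor}\le g<\zeta^{\lfloor g\rfloor+1}$. The \emph{translation number} $\tau(g)=\lim_k\lfloor g^k\rfloor/k$ is a homogeneous quasimorphism on $E$, and so is invariant under conjugation. It satisfies $\tau(g\zeta)=\tau(g)+1$, and $\tau(g)>0$ implies $g>\id$. Thus $\rot_c(\bar g)=\tau(g)\bmod\Z$ depends only on $c$ and $\bar g$. If $\tau(g)=0$, then all powers of $g$ lie between $\zeta^{-1}$ and $\zeta$, so that
\begin{equation}\label{eq sign}
g>\id\iff c(\id,\bar g,\bar g^2)=1.
\end{equation}

\begin{lem}\label{lem lex}
Suppose that $G$ is amenable, or that its center contains a copy of $\Q/\Z$. Then
$$|\CO(G)|=\sum_{\rho\in\Hom(G,\R/\Z)}|\LO(\ker\rho)|.$$
\end{lem}

\begin{proof}
Given $\rho$ and a left order on $\ker\rho$, let $E_\rho=\{(g,t)\in G\times\R:\rho(g)=t\bmod\Z\}$ and $\zeta=(\id,1)$. Declare $(g,t)$ positive if $t>0$, or if $t=0$ and $g>\id$. This induces a circular order $c$ on $G$. It determines $\rho=\rot_c$ and, by \eqref{eq sign}, the order on $\ker\rho$. Conversely, if the translation number of a circular order is a homomorphism, then $g\mapsto(\bar g,\tau(g))$ identifies its lift with some $E_\rho$ ordered in this way.

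It remains to see that $\tau$ is always a homomorphism. If $G$ is amenable then so is $E$, and homogeneous quasimorphisms of amenable groups are homomorphisms \cite[Chapter 2]{scl}.

In the second case, take a central subgroup of $G$ that is cyclic of order $k$. Its preimage in $E$ is Abelian and torsion-free, so it is generated by an element $q$ with $q^k=\zeta$. A conjugate of $q$ has the form $q\zeta^m$, and taking $k$-th powers gives $m=0$. So $q$ is central. If $q^a\le g<q^{a+1}$ and $q^b\le h<q^{b+1}$, then $q^{a+b}\le gh<q^{a+b+2}$. This yields $|\tau(gh)-\tau(g)-\tau(h)|\le2/k$, and $k$ is arbitrary.
\end{proof}

\section{Counting circular orders when there are finitely many}\label{sec finite}

\subsection{Diagonal groups and their graphs}

\begin{defi}
A \emph{diagonal group} of rank $r\ge1$ is a group $W$ of maps of $\Q^r$ of the form
$$g:(x_i)_{0\le i<r}\longmapsto\big(\chi_i(g)\,x_i+b_i(g)\big)_{0\le i<r},\qquad\chi_i(g)=\pm1,$$
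such that $(\chi_0,\dots,\chi_{r-1}):W\to\{\pm1\}^r$ is onto, and its kernel is $A=A_0\oplus\dots\oplus A_{r-1}$, where $A_i$ is a nonzero group of translations along the $i$-th axis.
\end{defi}

Note that every square lies in $A$, that every element with linear part $-I$ is an involution, and that $A_i/2A_i$ has order at most $2$. If $\chi_i(g)=1$, then the $i$-th component of $g^2$ is $2b_i(g)$.

Choose $g_j\in W$ with $\chi_i(g_j)=-1$ exactly for $i=j$. As in the introduction, the \emph{graph} of $W$ has an arrow $i\to j$ when $i\ne j$ and $b_i(g_j)\notin A_i$. This does not depend on the choice of $g_j$. It is an invariant of the abstract group $W$, because $A$ is the set of elements with finite conjugacy class and the axes are the eigenlines of $W$ in $A\otimes\Q$.

Put $\psi_i=\prod_{j:\,i\to j}\chi_j$. Reducing $b_i$ modulo $A_i$ gives a homomorphism $\ker\chi_i\to\frac12A_i/A_i$ that vanishes on $A$. Evaluating it on the $g_j$, we find that
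\begin{equation}\label{eq psi}
\text{for } g\in\ker\chi_i,\qquad b_i(g)\in A_i\iff\psi_i(g)=1.
\end{equation}

\begin{lem}\label{lem inversion}
Let $H\subseteq W$ be a left-orderable subgroup with $H\cap A=\bigoplus_{i\in I}A_i$, where $I\neq\emptyset$. Then $\chi_j$ is trivial on $H$ for some $j\in I$.
\end{lem}

\begin{proof}
Fix a left order on $H$, choose a positive element in each $A_i$ with $i\in I$, and let $e\in A_j$ be the largest of these. Every element of $H\cap A$ is less than some positive power of $e$. Suppose that $\chi_j(h)=-1$ for some $h\in H$, which we may take to be positive. For $m>0$ we have $e^{-m}h=he^m>\id$, so $e^m<h<h^2$. This is impossible, since $h^2\in H\cap A$.
\end{proof}

\begin{prop}\label{prop start}
The subgroup $\ker\chi_k$ is left-orderable if and only if $k$ is a start. In that case it is a Tararin group of rank $r$, and $W$ acts on the top quotient of its series by $\chi_k$.
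\end{prop}

\begin{proof}
For a set $S$ of vertices, let $W_S$ be the normal subgroup of elements that act trivially on the coordinates in $S$. Then $W_S\cap A=\bigoplus_{i\notin S}A_i$. By \eqref{eq psi}, the image of $W_S$ in $\{\pm1\}^r$ is the common kernel of the $\chi_i$ and $\psi_i$ with $i\in S$. So the characters of $W/A$ that are trivial on $W_S$ form the group
$$U_S=\langle\chi_i,\psi_i:i\in S\rangle.$$

Suppose that $\ker\chi_k$ is left-orderable, and put $k_0=k$. Assume that we have found $S=\{k_0,\dots,k_t\}$, with $t<r-1$, such that for each $u<t$ the only arrow leaving $k_u$ and ending outside $\{k_0,\dots,k_u\}$ ends at $k_{u+1}$. Then $U_S$ is generated by $\psi_{k_t}$ and the $\chi_i$ with $i\in S$. Lemma \ref{lem inversion}, applied to $W_S\subseteq\ker\chi_k$, gives $j\notin S$ with $\chi_j\in U_S$. Hence $\psi_{k_t}\equiv\chi_j$ modulo $\langle\chi_i:i\in S\rangle$. In other words, $k_t\to j$ is the only arrow from $k_t$ to the complement of $S$. Set $k_{t+1}=j$ and continue. This shows that $k$ is a start.

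Conversely, let $k=k_0,\dots,k_{r-1}$ be a list as in the definition of a start. Put $H_0=\ker\chi_{k}$ and $H_t=W_{\{k_0,\dots,k_{t-1}\}}$ for $1\le t\le r$. For $t<r$, the characters of $W/A$ that are trivial on $H_t$ are generated by $\chi_{k_0},\dots,\chi_{k_t}$. So $b_{k_t}:H_t\to\Q$ is a nonzero homomorphism with kernel $H_{t+1}$, and $W$ acts on $H_t/H_{t+1}$ by $\chi_{k_t}$. For $t>0$ this character is nontrivial on $H_{t-1}$. As $H_r$ is trivial, Theorem \ref{thm tararin} applies.
\end{proof}

\subsection{The structure of $T\rtimes\Z_n$}

The first two paragraphs of the next proof give a short account of facts from \cite[\S4.1--4.2]{CMR}.

\begin{prop}\label{prop structure}
Let $G=T\rtimes\Z_n$ be as in Theorem \ref{thm CMR}, with $T$ of rank $r$. Then $G=T\rtimes\langle\sigma\rangle$ for an element $\sigma$ of order $n$ such that $\sigma^2$ is central and $W=G/\langle\sigma^2\rangle$ is a diagonal group of rank $r$. In $W$ we have $T=\ker\chi_0$, and $\sigma$ has linear part $-I$.
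\end{prop}

\begin{proof}
Let $\chi_i:G\to\Q^\times$ be the action on $T_i/T_{i+1}$, and put $T_{-1}=G$. The character $\chi_i$ is trivial on $T_i$ and takes a negative value on $T_{i-1}$. It follows that any homomorphism $G\to\R$ vanishes successively on $T_{r-1},\dots,T_0$, and hence on $G$. Applying this to $\log|\chi_i|$ shows that $\chi_i$ has values $\pm1$. Moreover, $(\chi_{i+1},\dots,\chi_{r-1})$ maps $T_i$ onto $\{\pm1\}^{r-1-i}$. So we can choose $\sigma$ generating $G/T$ with $\chi_i(\sigma)=-1$ for all $i$.

An element on which every $\chi_i$ is $-1$ commutes with no nontrivial element of $T$. Therefore $\sigma^n=\id$. Conjugation by $\sigma^2$ is an automorphism of $T$ that has finite order and preserves a left order, so it is trivial. Thus $\sigma^2$ is central and $W=T\rtimes\Z_2$. Let $A\subseteq T$ be the common kernel of the $\chi_i$ in $W$. For $a\in A$, the element $(a\sigma)^2\in T$ commutes with $a\sigma$, and so is trivial in $W$. Hence $\sigma$ inverts $A$, and $A$ is Abelian.

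The space $V=A\otimes\Q$ is filtered by the subspaces $(A\cap T_i)\otimes\Q$. The finite group $W/A$ acts on the successive quotients, which are lines, by the distinct characters $\chi_i$. So $V$ is a sum of eigenlines $V_i$, and $(A\cap T_i)\otimes\Q=V_i\oplus\dots\oplus V_{r-1}$. The commutator $g\sigma g^{-1}\sigma^{-1}$ lies in $A$; let $b(g)\in V$ be half of it. Then $b(gh)=b(g)+g\cdot b(h)$, and $b(a)=a$ for $a\in A$. Thus $x\mapsto g\cdot x+b(g)$ is a faithful affine action of $W$ on $V$, whose translation subgroup is $A$.

It remains to show that $A$ is the sum of the groups $A_i=A\cap V_i$. For $t\in T_i$ and $k\le i$, the $k$-th component of $t^2\in A\cap T_i$ is $2b_k(t)$. So $b_k$ vanishes on $T_i$ for $k<i$, and $b_i$ identifies $T_i/T_{i+1}$ with a subgroup $R$ of $V_i$. Let $i<r-1$. Then $\chi_{i+1}$ is a nontrivial character of $R$, so its kernel is $2R$. Given $x\in R\setminus2R$, choose $t\in T_i$ with $b_i(t)=x$. After multiplying $t$ by an element of $T_{i+1}$, we may assume that $\chi_k(t)=-1$ for all $k>i$. Then $t^2$ is the translation by $2x$. Since $R\setminus 2R$ generates $R$, we get $2R\subseteq A_i$. On the other hand, every $a\in A\cap T_i$ has $\chi_{i+1}(a)=1$, so $b_i(a)\in2R$. Therefore $A\cap T_i=A_i\oplus(A\cap T_{i+1})$, and we conclude by induction.
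\end{proof}

A diagonal group has trivial center, so $\langle\sigma^2\rangle$ is the center of $G$. By Proposition \ref{prop start} the vertex $0$ is a start. We number the vertices so that $0,1,\dots,r-1$ is the corresponding list. Thus $i\to i+1$ for all $i<r-1$, and there is no arrow $i\to j$ with $j>i+1$. A tail must then be the set of vertices reachable from $r-1$, so it is unique and has the form $p\rightleftarrows p+1\rightleftarrows\dots\rightleftarrows r-1$.

\begin{lem}\label{lem B}
The group $W^{ab}$ is a finite $2$-group, and its quotient $B=W^{ab}/\langle\sigma\rangle$ satisfies
$$B\simeq\Z_2^{r-1}\ \text{ if }\ell=0,\qquad B\simeq\Z_2^{r}\ \text{ if }\ell=1,\qquad B\simeq\Z_4\times\Z_2^{r-2}\ \text{ if }\ell\ge2.$$
In the last case, the kernel of squaring on $B$ is the kernel of $\chi_p\chi_{r-1}$, where $p=r-\ell$.
\end{lem}

\begin{proof}
The commutators of $A$ with the $g_j$ generate $2A$. Let $e_i$ generate $A_i/2A_i$, with $e_i=0$ if this group is trivial. Put $m_{ij}=1$ if $i\to j$, and $m_{ij}=0$ otherwise. Computing one coordinate at a time, we get in $A/2A$
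$$[g_i,g_j]=m_{ij}e_i+m_{ji}e_j,\qquad g_j^2=\sum_im_{ij}e_i.$$
So the image $\bar A$ of $A$ in $W^{ab}$ is the quotient of $A/2A$ by the relations $m_{ij}e_i+m_{ji}e_j=0$.

Suppose that $\bar A\ne0$, and let $C$ be the set of $i$ such that $e_i\ne0$ in $\bar A$. If $i\in C$ and $i\to j$, then $j\to i$ and $e_j=e_i$ in $\bar A$. In view of our numbering, $C$ is a tail and $\bar A\simeq\Z_2$. Conversely, if $C$ is a tail, then sending $e_i$ to $1\in\Z_2$ for $i\in C$, and to $0$ otherwise, respects the relations. So $|\bar A|=1$ if $\ell=0$, and $|\bar A|=2$ if $\ell\geq1$.

As $\sigma$ is an involution outside $A$, the group $\bar A$ embeds in $B$ with quotient $\Z_2^{r-1}$. Finally, $g_j^2$ is nonzero in $\bar A$ exactly when $j$ receives an odd number of arrows from the tail. This happens exactly when $\ell\ge2$ and $j\in\{p,r-1\}$.
\end{proof}

\subsection{Proof of Theorem A}

We regard the $\chi_i$ as characters of $G$ as well as of $W$. Since $G$ is solvable, Lemma \ref{lem lex} reduces the count to the following statement.

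\begin{lem}\label{lem rho}
A homomorphism $G\to\R/\Z$ has left-orderable kernel if and only if it has the form $\iota\circ\rho$, where $\iota:\Z_n\to\R/\Z$ is an embedding and $\rho:G\to\Z_n$ satisfies $\rho(\sigma)=1$ and $(-1)^\rho=\chi_k$ for some start $k$. The kernel then has exactly $2^r$ left orders.
\end{lem}

\begin{proof}
If $\rho$ is as stated, then $\ker\rho$ projects isomorphically onto $\ker\chi_k\subseteq W$, and Proposition \ref{prop start} applies.

Conversely, let $H$ be a left-orderable kernel of a homomorphism $G\to\R/\Z$. It meets $\langle\sigma\rangle$ trivially, so it is isomorphic to its image $\bar H$ in $W$. By Lemma \ref{lem B}, $W/\bar H$ is a finite $2$-group. Then $G/H$ is a finite subgroup of $\R/\Z$, so $G/H$ and $W/\bar H$ are cyclic. We have $\sigma\notin A\bar H$, since otherwise $\bar H$ would contain an involution. In particular $\sigma$ is not a square in $W/\bar H$, and so generates this group. It follows that $\bar H$ has index $2$ and contains $A$.

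By Lemma \ref{lem inversion} and Proposition \ref{prop start}, $\bar H=\ker\chi_k$ for a start $k$. Moreover, $G/H$ is generated by $\sigma$ and has order $n$. The quotient map $\rho:G\to\Z_n$, normalized by $\rho(\sigma)=1$, is even exactly on $H\langle\sigma^2\rangle$. So $(-1)^\rho=\chi_k$.
\end{proof}

\begin{proof}[Proof of Theorem A]
There are $\phi(n)$ choices for $\iota$. Subtracting from $\rho$ the projection $G\to\Z_n$ with kernel $T$ and $\sigma\mapsto1$, we obtain $|\CO(G)|=\phi(n)\,2^rN$, where
$$N=\#\{\delta\in\Hom(B,\Z_n):(-1)^\delta=\chi_0\chi_k\text{ for some start }k\}.$$
Each start contributes either $0$ or $|\Hom(B,2\Z_n)|$ to $N$, and the start $0$ always contributes. We now use Lemma \ref{lem B}.

\smallskip
\noindent\emph{Case 1: $n\equiv2\pmod4$.} Here $\Hom(B,\Z_n)=\Hom(B,\Z_2)$. Every start contributes $1$, and $N=s$.

\smallskip
\noindent\emph{Case 2: $8\mid n$.} The exponent of $B$ divides $4$, so every $\delta$ has values in $2\Z_n$. Hence $N=|\Hom(B,\Z_n)|=|B|$. This is $2^r$ if $\ell\ge1$, and $2^{r-1}$ if $\ell=0$.

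\smallskip
\noindent\emph{Case 3: $n\equiv4\pmod8$.} Here $\Hom(B,\Z_n)=\Hom(B,\Z_4)$. A contributing start gives $|\Hom(B,\Z_2)|$, which is $2^r$ if $\ell=1$ and $2^{r-1}$ otherwise. A nontrivial character $B\to\{\pm1\}$ lifts to $\Z_4$ exactly when $\ell\ge2$ and the character is $\chi_p\chi_{r-1}$. So a start $k\ne0$ can contribute only if $p=0$ and $k=r-1$. If $p=0$, the graph is a two-way path, and $r-1$ is indeed a start. Thus $N=2^r$ if $\ell\in\{1,r\}$, and $N=2^{r-1}$ otherwise.

\smallskip
This proves the formula. The set of values of $\phi$ is closed under doubling, and $1\le s\le r$. So, by Theorem \ref{thm CMR}, every finite nonzero $|\CO(G)|$ has the form $\phi(m)$ or $s2^s\phi(m)$.

To realize these numbers, start with any graph on $\{0,\dots,r-1\}$ for which $0$ is a start. Let $g_j$ be the map that negates $x_j$ and adds $\frac12$ to each $x_i$ with $i\to j$. The squares and commutators of these maps lie in $\Z^r$. So, together with $\Z^r$, they generate a diagonal group $W$ with the given graph. By Proposition \ref{prop start}, $T=\ker\chi_0$ is a Tararin group. Let the generator of $\Z_n$ act on $T$ as an element of $W$ with linear part $-I$. Then $T\rtimes\Z_n$ is as in Theorem \ref{thm CMR}, and its central quotient is $W$.

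Cyclic groups realize $\phi(m)$, and therefore also $2\phi(m)$. For $s\ge2$, write $\phi(m)=2^j\phi(n)$ with $j\geq0$ and $n\equiv2\pmod4$, and put $r=s+j$. Take the cycle $0\to1\to\dots\to r-1\to0$, and add the arrow $j\to0$ if $j>0$. The starts are $0$ and $j+1,\dots,r-1$, so there are $s$ of them. The resulting group has $\phi(n)2^rs=s2^s\phi(m)$ circular orders.
\end{proof}

\begin{exam}
The cycle of length $3$, with $n=2$, gives a three-dimensional crystallographic group with exactly $24$ circular orders. No group has exactly $14$.
\end{exam}

\begin{rem}
Section 4.5 of the arXiv version of \cite{CMR} writes $|\CO(G)|$ as $\phi(n)2^rk_{rot}\,|\Hom(G,\Z_{n/2})|$, with the integer $k_{rot}$ left undetermined. For $n=2$, Theorem A shows that $k_{rot}=s$. For larger $n$ that expression needs correction. For instance, it is a multiple of $16$ for $\Z\rtimes\Z_4$, whereas this group has $8$ circular orders: two for each of the four homomorphisms to $\R/\Z$ with torsion-free kernel.
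\end{rem}

\section{Bounds when there are infinitely many orders}\label{sec bounds}

The point of this section is that an order on a large group has many conjugates or many jumps.

\begin{lem}\label{lem stabilizer}
Let $(E,<)$ be a left-ordered group, $J$ its set of jumps, and $K$ the stabilizer of $<$ under conjugation.
\begin{enumerate}
\item We have $|K|\le2^{\aleph_0+|J|}$.
\item If $J$ is finite and $K$ is uncountable, then for some jump $(C,D)$ there is a nondecreasing homomorphism $t:D\to\R$ with kernel $C$ and uncountable image.
\end{enumerate}
\end{lem}

\begin{proof}
Right multiplication by $K$ preserves the order. Let $(C,D)$ be a jump, and let $k\in K\cap(D\setminus C)$. The elements lying between two powers of $k$ form a convex subgroup, which must be $D$. Also, $K\cap D$ normalizes $C$, the largest proper convex subgroup of $D$. Hence $(K\cap D)/(K\cap C)$ is an Archimedean ordered group. H\"older's theorem gives a nondecreasing homomorphism $\theta:K\cap D\to\R$ with kernel $K\cap C$.

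For each jump and each left coset of $K\cap D$ in $K$, label the cosets of $K\cap C$ that it contains by distinct real numbers. Sending $k$ to the labels of its cosets defines a map $K\to\R^J$. This map is injective, since $k\ne k'$ get different labels at the jump containing $k^{-1}k'$. This proves (1).

Under the hypotheses of (2), some $\theta$ has uncountable, and hence dense, image. For $g\in D$, put
$$t(g)=\sup\{\theta(k):k\le g\}=\inf\{\theta(k):k\ge g\},$$
where $k$ ranges over $K\cap D$. These two numbers are finite by the first paragraph, and equal by density. If $k\le g$ and $k'\le h$, then $kk'\le gk'\le gh$, and similarly with the inequalities reversed. So $t$ is a nondecreasing homomorphism extending $\theta$. It vanishes on $C$. Its kernel is a proper convex subgroup of $D$, and so equals $C$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The upper bound is clear. To treat both kinds of order together, we define a group $E$ and a nonempty closed conjugation-invariant set $\mathcal X\subseteq\LO(E)$ with $|\mathcal X|\le\kappa$.

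If $\kappa=|\LO(G)|$, take $E=G$ and $\mathcal X=\LO(G)$. If $\kappa=|\CO(G)|$, let $E$, $\zeta$ and $\tau$ come from the lift of some circular order. Let $\mathcal X$ be the set of left orders on $E$ in which every $g$ with $\tau(g)>0$ is positive. In any such order, $\zeta^a<g<\zeta^b$ whenever $a<\tau(g)<b$. So $\zeta$ is positive and cofinal, and the translation number is $\tau$. Two members of $\mathcal X$ can differ only on elements with $\tau(g)=0$. By \eqref{eq sign}, they induce different circular orders on $G$.

Let $M\subseteq\mathcal X$ be a minimal nonempty closed invariant set. Fix an order in $M$, with stabilizer $K$ and set of jumps $J$. In the circular case, $\tau$ vanishes on $D$ for every jump $(C,D)$ except the one with $D=E$. So changing the order at these jumps does not take us out of $\mathcal X$. Reversing signs at jumps, and using Lemma \ref{lem stabilizer}(1), we get in both cases
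\begin{equation}\label{eq bounds}
2^{|J|}\le\kappa,\qquad|G|\le|E|\le|M|\cdot2^{\aleph_0+|J|}.
\end{equation}

\smallskip
\noindent\emph{Step 1: $\kappa\ge2^{\aleph_0}$.}
If $G$ is countable, the space of orders is compact and metrizable. It is uncountable by \cite{linnell} or Theorem \ref{thm CMR}, so it has $2^{\aleph_0}$ points.

Now let $G$ be uncountable. If $J$ is infinite, we use \eqref{eq bounds}. If $M$ is infinite, it has no isolated points, and so has at least $2^{\aleph_0}$ points. Otherwise $J$ is finite and $K$ has finite index, and Lemma \ref{lem stabilizer}(2) gives a homomorphism $t:D\to\R$. Rescale $t$ so that its image contains $1$, with $t(\zeta)=1$ if we are in the circular case and $D=E$. The image also contains an irrational number $\alpha\in(0,1)$.

For each irrational $\beta\in(0,1)$, choose a $\Q$-linear automorphism $f$ of $\R$ with $f(1)=1$ and $f(\alpha)=\beta$. Give each $g\in D\setminus C$ the sign of $f(t(g))$, and keep all other signs. This produces $2^{\aleph_0}$ distinct left orders on $E$. They lie in $\mathcal X$ unless we are in the circular case and $D=E$. In that case $\zeta$ is still positive and cofinal, and the translation number is $f\circ t$. The induced circular orders then have different rotation numbers.

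\smallskip
\noindent\emph{Step 2: $\kappa\ge|G|$.} This follows from Step 1 and \eqref{eq bounds}.

\smallskip
\noindent\emph{Step 3.} Suppose that $\kappa$ is a strong limit of countable cofinality. It is uncountable by Step 1. From $\kappa\le2^{|G|}$ we get $|G|\ge\kappa$. From $2^{|J|}\le\kappa$ we get $|J|<\kappa$, and so $2^{\aleph_0+|J|}<\kappa$. Thus $|M|=\kappa$ by \eqref{eq bounds}.

Every nonempty open subset of $M$ has $\kappa$ points, because finitely many of its translates cover $M$. Write $M=\bigcup_{m\geq 0} M_m$ with $|M_m|<\kappa$. The closure of $M_m$ has at most $2^{2^{|M_m|}}<\kappa$ points, so it has empty interior. This contradicts Baire's theorem.
\end{proof}

\section{Groups with a prescribed number of orders}\label{sec construction}

\subsection{A rigidity criterion}

Let $X$ be a circularly ordered set with at least three points. Cutting $X$ open at a point and ordering $\Z\times X$ lexicographically gives a totally ordered set $\widetilde X$, with a deck translation $\zeta$. Up to isomorphism, this does not depend on the chosen point. We call $X$ a \emph{complete circle} if every nonempty subset of $\widetilde X$ that is bounded above has a supremum. It is equivalent to require the same property of $X\setminus\{x\}$, for one $x\in X$ or for all.

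All actions are assumed to preserve the circular order. If $G$ acts faithfully on $X$, let $\widetilde G$ be the group of all lifts of its elements to $\widetilde X$. This is a central extension of $G$ by $\langle\zeta\rangle$. An involution $a\in G$ has no fixed point, and has a lift $\tilde a$ with
\begin{equation}\label{eq involution}
\tilde a^2=\zeta,\qquad x<\tilde ax<\zeta x\quad\text{for all }x\in\widetilde X.
\end{equation}

The next lemma uses a supremum argument of the kind that Ghys uses to construct semi-conjugacies \cite[\S6]{Ghys}.

\begin{lem}\label{lem rigid}
Suppose that $G$ acts faithfully on a complete circle $X$ with countable point stabilizers, and that every element of $G$ is a product of at most three involutions. Then $|\LO(\widetilde G)|\le|X|\cdot2^{\aleph_0}$.
\end{lem}

\begin{proof}
It is enough to count the left orders $\prec$ with $\zeta\succ\id$. In such an order each $\tilde a$ is positive, by \eqref{eq involution}. Fix $x_0\in\widetilde X$. Every $h\in\widetilde G$ has the form $\zeta^k\tilde a_1\cdots\tilde a_m$ with $m\le3$. If $h\preceq\id$, then $k\le0$, and so $hx_0\le\zeta^3x_0$. We can therefore define
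$$x=\sup\{hx_0:h\preceq\id\}.$$
If $g\prec\id$ and $h\preceq\id$, then $gh\prec\id$. Hence $g\prec\id$ implies $gx\le x$. Consequently, an element that moves $x$ is positive exactly when it moves $x$ up. So $\prec$ is determined by $x$ and by its restriction to the stabilizer of $x$. This stabilizer embeds in a point stabilizer of $G$, and so is countable.
\end{proof}

\subsection{Amalgamating actions}

We use the cocompact Fuchsian group
$$\Delta=\langle\alpha,\beta,\gamma\mid\alpha^2=\beta^3=\gamma^7=\alpha\beta\gamma=\id\rangle,$$
acting on the boundary circle $S^1$ of the hyperbolic plane. It is perfect, and its point stabilizers in $S^1$ are trivial or infinite cyclic. Fix $p_0\in S^1$ with trivial stabilizer. Fix also an endpoint $p_1$ of the geodesic through the centers of two distinct involutions of $\Delta$. The stabilizer of $p_1$ is an infinite cyclic group of translations along this geodesic. It is inverted by either involution, so each of its elements is a product of two involutions.

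Fix an infinite cardinal $\lambda$. Call a triple $(G,X,Y)$ \emph{admissible} if:
\begin{itemize}
\item $G$ acts on the complete circle $X$ with countable point stabilizers;
\item $Y\subseteq X$ is invariant, and $|G|,|Y|\le\lambda$;
\item the stabilizer of each point of $Y$ is trivial or infinite cyclic, and at least one is trivial.
\end{itemize}
The last condition makes the action faithful. A map between circularly ordered sets is \emph{monotone} if its fibers are arcs and it preserves the orientation of triples with distinct images.

\begin{constr}\label{constr}
Let $(G,X,Y)$ be admissible. Choose a representative $y$ of each orbit in $Y$, and a copy $\Delta_y$ of $\Delta$. Identify the stabilizer $G_y$ with the stabilizer in $\Delta_y$ of $p_y$, where $p_y=p_0$ if $G_y$ is trivial and $p_y=p_1$ otherwise. Let $G'$ be obtained by amalgamating each $\Delta_y$ to $G$ along $G_y$, and let $\mathcal T_0$ be the Bass--Serre tree \cite{serre}. Write $v_0$ for the vertex corresponding to $G$, and $e_y$ for the edge joining it to the vertex corresponding to $\Delta_y$.

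The edges at $v_0$ are indexed by $Y\subseteq X$, and those at the other end of $e_y$ by $\Delta p_y\subseteq S^1$. We enlarge $\mathcal T_0$ equivariantly in two ways.
\begin{enumerate}[label=(\roman*)]
\item At each vertex, attach a leaf for every missing point of $X$ or $S^1$. The edges at that vertex then form a copy of $X$ or $S^1$.
\item Subdivide each edge of $\mathcal T_0$ and attach two leaves to its midpoint. Order the four edges there cyclically as: toward the vertex of type $G$, first leaf, toward the vertex of type $\Delta$, second leaf.
\end{enumerate}
The group $G'$ acts on the resulting tree and preserves the circular orders at the vertices.

Let $X'$ be the set of leaves and ends of this tree. Three distinct points of $X'$ lie in three distinct directions from a unique vertex, and we give them the orientation of these directions. This is a $G'$-invariant circular order: it is the lexicographic order on paths leaving any given vertex, closed up into a circle. Taking the direction from $v_0$ defines a $G$-equivariant monotone surjection $\pi:X'\to X$.
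\end{constr}

\begin{prop}\label{prop step}
There is a subset $Y'\subseteq X'$ such that $(G',X',Y')$ is admissible and the following hold.
\begin{enumerate}
\item We have $|X'|\le|X|+\lambda^{\aleph_0}$.
\item Every fiber of $\pi$ has a first and a last point. The fiber over a point outside $Y$ is a single point, and this point is not in $Y'$.
\item Every nontrivial element of $G$ that fixes a point of $Y$ is a product of two involutions of $G'$.
\item Every nontrivial element of $G$ has the form $ha$, where $a\in G'$ is an involution and $h\ne\id$ fixes a point of $Y'$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $G'$ and the tree $\mathcal T_0$ have cardinality at most $\lambda$. So there are at most $\lambda^{\aleph_0}$ ends and at most $\lambda\cdot(|X|+2^{\aleph_0})$ leaves, which gives (1). Item (3) follows from the choice of $p_1$.

\smallskip
\noindent\emph{Completeness.}
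For an edge $e$ of $\mathcal T_0$, oriented away from $v_0$, let $I_e\subseteq X'$ consist of the two leaves at its midpoint and all points beyond it. These two leaves are the first and last points of the arc $I_e$. The arc is a concatenation of blocks, each of which is a single leaf or an arc $I_{e'}$. The blocks are indexed by a complete circle with one point removed and two endpoints added, and in this index set every nonempty subset has a supremum.

Let $S\subseteq I_e$ be nonempty, and consider the supremum of the indices of the blocks that meet $S$. If the corresponding block does not meet $S$, its first point is $\sup S$. If it is a leaf in $S$, this leaf is $\max S$. Otherwise it is an arc $I_{e'}$ that meets $S$, and we repeat the procedure inside $I_{e'}$. If the procedure never stops, it determines an end. This end is $\sup S$, because at every stage it lies in the last block meeting $S$.

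Now $X'$ is obtained from the complete circle $X$ by replacing each point of $Y$ with an arc $I_e$. So one more step of the same argument shows that $X'$ is complete.

\smallskip
\noindent\emph{Stabilizers.}
The stabilizer of a leaf of type (i) is conjugate to a point stabilizer of $G$ or of some $\Delta_y$. The stabilizer of a leaf of type (ii) is conjugate to some $G_y$. The stabilizer of an end $\xi$ maps to $\Z$, by the amount of translation toward $\xi$. The kernel consists of the elements that fix some ray to $\xi$ pointwise. It is a countable increasing union of subgroups of edge stabilizers. So all point stabilizers are countable.

\smallskip
\noindent\emph{The set $Y'$.}
Choose a representative $y$ with $G_y$ trivial, and an involution $a\in\Delta_y$. Let $g\in G$ be nontrivial. The elements $g$ and $a$ fix the two endpoints of $e_y$, one each, and neither fixes $e_y$. So $h=ga$ acts on $\mathcal T_0$ as a translation along an axis through $e_y$. Let $\xi_g$ be an end of this axis. Every ray to $\xi_g$ contains translates of $e_y$, which have trivial stabilizer. Hence the stabilizer of $\xi_g$ embeds in $\Z$, and it contains $h$.

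Let $Y'$ be the union of the $G'$-orbits of all the $\xi_g$ and of one leaf at the midpoint of $e_y$. This leaf has trivial stabilizer, so $(G',X',Y')$ is admissible, and (4) holds. Since $Y'$ contains no leaf of type (i), (2) holds as well.
\end{proof}

\subsection{Proof of Theorem C}

Let $\lambda=|L|$. Let $X_0$ be the disjoint union of $L$ and its set of cuts, with the natural total order. It has a first and a last point, and every nonempty subset has a supremum. So it closes up to a complete circle, of cardinality $\kappa$. Let $G_0$ be the trivial group and $Y_0=L$.

Iterating Proposition \ref{prop step} gives admissible triples $(G_m,X_m,Y_m)$ and maps $\pi_m:X_{m+1}\to X_m$, with $|X_m|\le\kappa$. Set
$$G=\bigcup_mG_m,\qquad X=\varprojlim X_m.$$
Three distinct points of $X$ have distinct images in $X_m$ for large $m$, and we orient them as their images. The group $G$ acts faithfully on $X$. It has cardinality $\lambda$, and it is perfect because it is generated by copies of $\Delta$. We take $H=\widetilde G$.

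\paragraph{The upper bound.}
We check the hypotheses of Lemma \ref{lem rigid}.

By Proposition \ref{prop step}(2), a point of $X_m\setminus Y_m$ has a single preimage in every later $X_{m'}$, and hence in $X$. Remove one point of $X_0\setminus Y_0$ and its preimages. The $\pi_m$ become nondecreasing surjections of totally ordered sets, and each fiber has a last point. Such maps preserve suprema. So suprema in the limit can be computed coordinatewise, and $X$ is a complete circle.

A point $(x_m)$ of $X$ either has $x_m\in Y_m$ for all $m$, or is determined by a single coordinate. Thus $|X|\le\lambda^{\aleph_0}+\kappa=\kappa$. The stabilizer of $(x_m)$ meets $G_m$ in a subgroup of the stabilizer of $x_m$, so it is countable. Finally, by Proposition \ref{prop step}(4) and then (3), each nontrivial element of $G_m$ is a product of three involutions of $G_{m+2}$.

Since $\kappa\ge2^{\aleph_0}$, Lemma \ref{lem rigid} gives $|\LO(H)|\le\kappa$.

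\paragraph{The lower bound.}
For $y\in L$, choose an involution $a_y$ in the factor $\Delta_y$ of $G_1$. Let $x$ be a cut of $L$ other than $\emptyset$ and $L$. We regard it as a point of $X$, and choose a lift $\tilde x\in\widetilde X$. Well-order $\widetilde X$ beginning with $\tilde x$, and compare two elements of $H$ at the first point where they differ. This defines a left order $<_x$ on $H$.

In Construction \ref{constr}, the element $a_y$ moves $v_0$ to a vertex beyond $e_y$. So $a_yx$ projects to $y\in X_0$. By \eqref{eq involution}, $\tilde a_y\tilde x$ is the lift of $a_yx$ that lies between $\tilde x$ and $\zeta\tilde x$. Therefore, for $y<y'$ in $L$,
$$\tilde a_{y'}<_x\tilde a_y\iff\text{the cut $x$ separates $y$ from $y'$}.$$
So $<_x$ determines $x$, and $|\LO(H)|=\kappa$.

\paragraph{Circular orders.}
Since $G$ is perfect, $H^{ab}$ is generated by $\zeta$. Lift the generators of one copy of $\Delta$ so that
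$$\tilde\alpha^2=\zeta,\qquad\tilde\beta^3=\zeta^i,\qquad\tilde\gamma^7=\zeta^j,\qquad\tilde\alpha\tilde\beta\tilde\gamma=\zeta^k$$
for some integers $i,j,k$. In $H^{ab}$ we get $\zeta^{42k}=\zeta^{21+14i+6j}$. The two exponents have different parities, so $H^{ab}$ is finite.

Let $\rho:H\times\Q/\Z\to\R/\Z$ be a homomorphism. If $\ker\rho$ is left-orderable, then $\rho$ is injective on $\Q/\Z$. Conversely, suppose that $\rho$ is injective on $\Q/\Z$. Then $\rho(\Q/\Z)$ is the full torsion subgroup of $\R/\Z$, so it contains the finite group $\rho(H)$. Hence $\ker\rho$ projects isomorphically onto $H$. There is at least one such $\rho$, and there are at most $2^{\aleph_0}$. Lemma \ref{lem lex} now gives $|\CO(H\times\Q/\Z)|=\kappa$.

For the last assertion of Theorem C, take $L$ to be the ordinal $\kappa$, which has $\kappa$ cuts. \hfill$\square$

\subsection{The list of infinite values}\label{sec sets}

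\begin{coro}\label{coro sets}
The following statements hold for circular orders, and also for left orders.
\begin{enumerate}
\item Under GCH, an infinite cardinal is the number of orders on some group if and only if it has uncountable cofinality.
\item If ZFC is consistent, it neither proves nor refutes that some group has exactly $\aleph_\omega$ orders.
\end{enumerate}
\end{coro}

\begin{proof}
Under GCH, an infinite cardinal of countable cofinality is a strong limit, and one of uncountable cofinality satisfies $\kappa^{\aleph_0}=\kappa$. So (1) follows from Theorems B and C. In particular, it is consistent that $\aleph_\omega$ does not occur.

On the other hand, it is consistent with $2^{\aleph_0}=\aleph_1$ that there is a Kurepa tree with exactly $\aleph_\omega$ cofinal branches \cite{poor}. Such a tree may be taken to be a set $L$ of $\aleph_1$ binary sequences of countable ordinal length, closed under initial segments. Order $L$ so that each node $t$ comes after all extensions of $t0$ and before all extensions of $t1$.

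A cut determines a path from the root, which takes the digit $1$ at $t$ exactly when $t$ belongs to the cut. This gives a bijection between the cuts and the sequences outside $L$ all of whose proper initial segments lie in $L$. Among these sequences, $\aleph_\omega$ have length $\omega_1$, and at most $\aleph_1$ are shorter. So $L$ has exactly $\aleph_\omega$ cuts, and $|L|^{\aleph_0}=\aleph_1$. Theorem C applies.
\end{proof}

Without GCH, Theorems B and C can leave undecided only those cardinals $\kappa$ with $2^{\aleph_0}<\kappa<\kappa^{\aleph_0}$ that are not strong limits. We have no characterization of which of these occur.

\begin{quest}\label{quest}
Is it a theorem of ZFC that every infinite value $\kappa$ of $|\CO(G)|$ or $|\LO(G)|$ is the number of cuts of a totally ordered set $L$ with $|L|^{\aleph_0}\le\kappa$?
\end{quest}

\end{document}
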